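\documentclass[11pt,a4paper]{article}

\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{microtype}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\bA}{\mathbf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\mr}{\operatorname{mr}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Sharp Rank Bound and an Exponential Barrier\\
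for the Erd\H{o}s--Kleitman Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Kleitman conjectured in 1974 that a maximal family with no $s+1$
pairwise disjoint members omits at most a $2^{-s}$ fraction of all sets.
Equivalently, a random half of the vertices of a hypergraph with matching number
$s$ contains a maximum matching with probability at most $2^{-s}$. We prove that
if the intersection graph of a hypergraph has minrank $D$ over some field, then
the matching number of a random half is stochastically dominated by the binomial
law with parameters $D$ and $1/2$. This is sharp. It gives the conjectured bound
when $D=s$, and exponential decay when $D\le(2-\eps)s$. We also obtain the
conjectured bound when the Lov\'asz number of the intersection graph equals $s$.
In the other direction, we disprove the natural inequality for disjoint
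occurrence from which the whole conjecture would follow. For large $s$, there are
increasing families that omit a fraction $1.94^{-s}$ of all sets, although every
omitted set extends a matching of size $s$. The conjectured bound already fails
for such families with matching number at most $s+6$. The conjecture itself
remains open.
\end{abstract}

\section{Introduction}

A bound on the matching number raises two opposite extremal questions. One asks
how large a family with no $s+1$ pairwise disjoint members can be. The other asks
how small it can be if no further set may be added. The family of all sets
meeting $s$ fixed points is a candidate in both, but its rivals are different. In
the first problem it competes with the clique. In the second it ties with many
families in which no single point has any noticeable influence. A lower bound
must therefore detect $s$ independent obstructions without being able to locate
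them at $s$ points. We show that linear algebra can detect them in a large class
of families, and that the most direct general approach fails.

Throughout, a \emph{family} or \emph{hypergraph} consists of nonempty subsets of
$[n]=\{1,\ldots,n\}$, unless we say otherwise. Its \emph{matching number}
$\nu(\cH)$ is the largest number of pairwise disjoint members. For
$X\subseteq[n]$, put $X^c=[n]\setminus X$ and
$\cH[X]=\{e\in\cH:e\subseteq X\}$. We write $\bA$ for a uniformly random subset
of $[n]$, and
\[
d(\cF):=1-2^{-n}|\cF|
\]
for the fraction of sets omitted by $\cF$.

Let $n\ge s\ge1$. A family $\cF$ is \emph{$s$-saturated} if it is maximal subject
to $\nu(\cF)\le s$. (Much of the literature indexes this notion by $s+1$.) For
example, split $[n]$ into $s$ blocks, choose a maximal intersecting family on
each block, and take all sets that contain a member of one of them. The result is
$s$-saturated and has $d(\cF)=2^{-s}$. Erd\H{o}s and Kleitman
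\cite{ErdosKleitman1974} conjectured that no saturated family is smaller.

\begin{conjecture}\label{conj:ek}
Every $s$-saturated family $\cF$ satisfies $d(\cF)\le2^{-s}$.
\end{conjecture}

As recalled in Lemma~\ref{lem:reformulation}, this is equivalent to the assertion
that every hypergraph $\cH$ satisfies
\begin{equation}\label{eq:ek}
\Prob\bigl(\nu(\cH[\bA])=\nu(\cH)\bigr)\le2^{-\nu(\cH)}.
\end{equation}

The two extremal questions are now in very different states. For uniform
families, the first is the Erd\H{o}s Matching Conjecture \cite{Erdos1965}. Cao,
Liu and Zhang \cite{CaoLiuZhang2026} proved it for fixed uniformity $k$, large
$s$ and $n\ge(k+1)s$. Chi, Sun and Wang \cite{ChiSunWang2026} removed the last
restriction, and Iarovikova et al.~\cite{IarovikovaEtAl2026} proved it for all
$k$ and $s$ once $n$ exceeds an absolute constant. We do not settle the finitely
many cases that remain. For Conjecture~\ref{conj:ek}, in contrast, even
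exponential decay in $s$ is unknown. Buci\'c, Letzter, Sudakov and Tran
\cite{BucicEtAl2018} proved that
\begin{equation}\label{eq:blst}
d(\cF)\le\frac1{s+1},
\end{equation}
and connected the problem with inequalities for disjoint occurrence. Ge, Wang and
Xu \cite{GeWangXu2026} improved \eqref{eq:blst} by an amount that, for fixed $s$,
tends to zero as $n$ grows.

Our first theorem is a sharp bound in terms of a standard relaxation of the
matching number. Let $\mr(\cH)$ be the least rank, over any field, of a matrix
$(B_{ef})_{e,f\in\cH}$ such that
\[
B_{ee}\ne0\quad\text{for all }e,
\qquad
B_{ef}=0\quad\text{whenever }e\cap f=\varnothing.
\]
This is the \emph{minrank}, or Haemers bound \cite{Haemers1979}, of the
intersection graph of $\cH$. A matching indexes a nonsingular diagonal submatrix,
so $\nu(\cH)\le\mr(\cH)$.

\begin{theorem}\label{thm:rank}
If $\mr(\cH)\le D$, then, for every integer $r\ge0$,
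\[
\Prob\bigl(\nu(\cH[\bA])\ge r\bigr)\le2^{-D}\sum_{j\ge r}\binom Dj.
\]
In particular, an $s$-saturated family $\cF$ satisfies $d(\cF)\le2^{-s}$ if
$\mr(\cF)=s$, and it satisfies $d(\cF)\le e^{-\eps^2s/4}$ if
$\mr(\cF)\le(2-\eps)s$ for some $\eps>0$.
\end{theorem}

Equality holds for all $r$ when $\cH$ consists of $D$ singletons. There is no
dependence on $n$ or on the sizes of the edges.

\begin{remark}\label{rem:examples}
A union of $D$ intersecting families has minrank at most $D$. For such unions,
Theorem~\ref{thm:rank} follows from the extension of the van den Berg--Kesten
inequality \cite{BergKesten1985} due to Baron and Kahn \cite{BaronKahn2019}. The
rank hypothesis is far weaker. Every graph is an intersection graph, so there is
a hypergraph whose edges are indexed by the odd-weight vectors of $\F_2^s$, two
edges being disjoint exactly when their vectors are orthogonal. It has
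$\nu=\mr=s$. The vectors of an intersecting subfamily lie in a coset of a totally
isotropic subspace, so at least $2^{s/2-1}$ intersecting families are needed to
cover it.

For a geometric example, embed a graph in the surface with $g$ crosscaps. The
intersection form modulo $2$ shows that the vertex sets of its one-sided cycles
form a hypergraph of minrank at most $g$. Hence the maximum number of disjoint
open one-sided cycles in site percolation at density $1/2$ is dominated by the
binomial law with parameters $g$ and $1/2$.
\end{remark}

The same method accepts other certificates for the matching number. Call a map
$\varphi$ from $\cH$ to an abelian group \emph{balanced} if
$\varphi(\cM):=\sum_{e\in\cM}\varphi(e)$ takes the same value on all maximum
matchings $\cM$.

\begin{theorem}\label{thm:balanced}
Let $\varphi$ be a balanced map on $\cH$. Suppose that, for every maximum matching
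$\cM$, the sums $\varphi(\cJ)$ with $\cJ\subseteq\cM$ take at least $L$ distinct
values. Then
\[
\Prob\bigl(\nu(\cH[\bA])=\nu(\cH)\bigr)\le\frac1L.
\]
In particular, \eqref{eq:ek} holds whenever the Lov\'asz number of the
intersection graph of $\cH$ equals $\nu(\cH)$.
\end{theorem}

The constant map $\varphi=1$ is always balanced, and it recovers \eqref{eq:blst}.

Both theorems come from colour switching. Regard $\bA$ and $\bA^c$ as a
two-colouring. If $\bA$ contains $s$ disjoint edges, each of them may be given
either colour, which should produce $2^s$ different colourings. In planar
percolation this principle is exact \cite{AizenmanEtAl1999,SongEtAl2022}, and it
does not require the disjoint paths to form a maximum matching. It is enough that
the other colour contains no such path. This suggests that every hypergraph
should satisfy
\begin{equation}\label{eq:natural}
\Prob\bigl(\nu(\cH[\bA])\ge s\ \text{ and }\ \cH[\bA^c]=\varnothing\bigr)
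\le2^{-s}.
\end{equation}
When $s=\nu(\cH)$, the second condition follows from the first, so
\eqref{eq:natural} would prove Conjecture~\ref{conj:ek}. It is the natural target
for the approach through disjoint occurrence begun in \cite{BucicEtAl2018}.

In extremal terms, call $\cF$ \emph{$s$-semisaturated} if it is increasing and
$\nu(\cF[X^c])\ge s$ for every $X\notin\cF$. Saturated families are
semisaturated, and the proof of \eqref{eq:blst} uses nothing more
(Lemma~\ref{lem:semisaturated}). Inequality \eqref{eq:natural} would give
$d(\cF)\le2^{-s}$ for all these families. Our last theorem shows that this is
false by an exponential factor.

\begin{theorem}\label{thm:barrier}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=8mm]
\item If $t\ge1$, $s\ge7t$ and $n\ge s+13t$, then there is an $s$-semisaturated
family $\cF$ with
\[
\nu(\cF)=s+t
\qquad\text{and}\qquad
d(\cF)\ge\frac{(5/4)^t}{4t+1}\,2^{-s}.
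\]
\item If $s\ge30$ and $n\ge s+60$, then there is an $s$-semisaturated family $\cF$
with $\nu(\cF)=s+6$ and $d(\cF)>2^{-s}$.
\end{enumerate}
Consequently, \eqref{eq:natural} fails for every $s\ge30$, and its left side can
exceed $1.94^{-s}$ for all large $s$.
\end{theorem}

Thus a proof of Conjecture~\ref{conj:ek} must use the upper bound on the matching
number, and it cannot tolerate an additive error of six in that bound.

The proofs rest on three ideas.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=8mm]
\item \emph{From counting colourings to counting dimensions.} Switching different
matchings can produce the same colouring, so it gives no injection. We attach a
vector space to each colouring and prove an inequality between dimensions. Its
one-dimensional case is the reverse Sauer inequality of Bollob\'as, Leader and
Radcliffe \cite{BollobasLeaderRadcliffe1989,BollobasRadcliffe1995}. The triangular
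polynomials in its proof are of the kind used in \cite{BucicEtAl2018}, and are
related to Reimer's argument \cite{Reimer2000}.

\item \emph{From a certificate to the vector spaces.} A matrix of rank $D$ gives
an exterior algebra of dimension $2^D$. Each colouring grades this algebra like
$D$ coin tosses, and each switched matching forces vectors into the high grades.
The use of exterior algebra for intersection problems goes back to Lov\'asz
\cite{Lovasz1977}. A balanced map instead assigns at most one line to each
colouring.

\item \emph{From an odd cycle to an exponential gain.} Two disjoint edges of a
five-cycle can be moved, one at a time, until they have exchanged places. They
therefore admit no consistent labelling, and the count predicted by colour
switching is off by a factor $34/32$. Disjoint copies multiply this factor, and
only a polynomial loss is incurred in fixing the total number of edges.
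\end{enumerate}

Section~\ref{sec:switching} proves the dimension inequality.
Sections~\ref{sec:rank}, \ref{sec:balanced} and~\ref{sec:barrier} prove
Theorems~\ref{thm:rank}, \ref{thm:balanced} and~\ref{thm:barrier}, respectively.
The last section states what is missing for a general exponential bound, and
records a second relaxation under which the conjecture fails.

\section{A switching inequality}\label{sec:switching}

We first prove the linear-algebraic statement behind both upper bounds. We then
translate saturation into a probability.

\subsection{Subspaces along subcubes}

Let $V$ be a finite-dimensional vector space over a field, and suppose that a
subspace $V_X\subseteq V$ is given for every $X\subseteq[n]$. For
$P\subseteq A\subseteq[n]$, put
\[
V(A,P):=\bigcap_{X:\,X\cap A=P}V_X,
\qquad
V^A:=\sum_{P\subseteq A}V(A,P).
\]
Thus $V^A$ is spanned by the vectors whose membership in $V_X$ can be forced by
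colouring $A$ alone.

\begin{lemma}\label{lem:switching}
We have
\[
\sum_{A\subseteq[n]}\dim V^A\le\sum_{X\subseteq[n]}\dim V_X.
\]
\end{lemma}

\begin{proof}
Identify $X$ with its indicator vector $x\in\{0,1\}^n$. The right side is the
dimension of the space $\mathcal L$ of functions $f:\{0,1\}^n\to V$ such that
$f(X)\in V_X$ for every $X$.

For each $A$, choose a basis $(v_{A,i})_i$ of $V^A$ in which every $v_{A,i}$
belongs to some $V(A,P_{A,i})$. Define
\[
f_{A,i}(x):=\Bigl(\prod_{j\in P_{A,i}}x_j
\prod_{j\in A\setminus P_{A,i}}(x_j-1)\Bigr)v_{A,i}.
\]
This function equals $\pm v_{A,i}$ when $X\cap A=P_{A,i}$ and vanishes otherwise.
Hence it lies in $\mathcal L$.

It remains to show that these functions are linearly independent. Every
$V$-valued function on $\{0,1\}^n$ has a unique expansion in the monomials
$x^S=\prod_{j\in S}x_j$. The expansion of $f_{A,i}$ involves only sets
$S\subseteq A$, and its coefficient at $x^A$ is $v_{A,i}$. Given a nontrivial
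combination $\sum c_{A,i}f_{A,i}$, choose $A$ maximal under inclusion such that
some $c_{A,i}$ is nonzero. The coefficient of the combination at $x^A$ is then
$\sum_ic_{A,i}v_{A,i}\ne0$.
\end{proof}

\subsection{Saturation as a probability}

The next two lemmas are essentially contained in \cite{BucicEtAl2018}. We include
their proofs to show exactly which hypotheses they use.

\begin{lemma}\label{lem:reformulation}
If $\cF$ is $s$-saturated, then $\nu(\cF)=s$, the family $\cF$ is
$s$-semisaturated, and
\[
d(\cF)=\Prob\bigl(\nu(\cF[\bA])=s\bigr).
\]
Moreover, Conjecture~\ref{conj:ek} holds if and only if every hypergraph
satisfies \eqref{eq:ek}.
\end{lemma}

\begin{proof}
If $\nu(\cF)<s$, maximality forces $\cF$ to contain every nonempty set, which
contradicts $n\ge s$. So $\nu(\cF)=s$. It follows that
\[
X\notin\cF\quad\Longleftrightarrow\quad\nu(\cF[X^c])=s.
\]
Indeed, the forward implication is maximality when $X\ne\varnothing$ and has just
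been proved when $X=\varnothing$, while the reverse implication follows from
$\nu(\cF)\le s$. The condition on the right passes to subsets of $X$, so $\cF$ is
increasing. Since $\bA^c$ is uniformly distributed, the first assertions follow,
and \eqref{eq:ek} implies the conjecture.

Conversely, a hypergraph $\cH$ with $\nu(\cH)=s\ge1$ lies in an $s$-saturated
family $\cF$, and then $\Prob(\nu(\cH[\bA])=s)\le d(\cF)$.
\end{proof}

\begin{lemma}\label{lem:semisaturated}
Every $s$-semisaturated family $\cF$ satisfies $d(\cF)\le1/(s+1)$.
\end{lemma}

\begin{proof}
Let $a_j$ be the number of sets $A$ with $\nu(\cF[A])\ge j$, and fix
$0\le j\le s$. Take $V=\R$. Set $V_X=V$ if $\nu(\cF[X])\ge j$ and $X^c\in\cF$, and
set $V_X=0$ otherwise.

If $A$ contains $j+1$ disjoint members and $P$ is the union of $j$ of them, then
$V(A,P)=V$, because $\cF$ is increasing. On the other hand, all $2^nd(\cF)$ sets
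$X$ with $X^c\notin\cF$ satisfy $\nu(\cF[X])\ge s\ge j$.
Lemma~\ref{lem:switching} therefore gives
\[
a_{j+1}\le a_j-2^nd(\cF).
\]
Sum these inequalities over $0\le j\le s$ and use $a_0=2^n$.
\end{proof}

\section{Proof of the rank bound}\label{sec:rank}

Let $E$ be a $D$-dimensional vector space over a field. Its exterior algebra
$\bigwedge E$ has dimension $2^D$. A decomposition $E=W\oplus W'$ induces a
decomposition
\[
\bigwedge E=\bigoplus_{i,j}
\Bigl({\bigwedge}^iW\Bigr)\wedge\Bigl({\bigwedge}^jW'\Bigr).
\]
Give the summand indexed by $(i,j)$ the \emph{score} $i+\dim W'-j$. It counts the
basis vectors of $W$ that are present and those of $W'$ that are absent. Let
$S_r(W,W')$ be the sum of the summands of score at least $r$.

\begin{lemma}\label{lem:score}
We have
\[
\dim S_r(W,W')=\sum_{j\ge r}\binom Dj.
\]
Moreover, let $Q$ be a subspace of codimension $c$ in $E$ that contains $W$. If
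$w_1,\ldots,w_k\in W$ and $y\in\bigwedge Q$, then
\[
w_1\wedge\cdots\wedge w_k\wedge y\in S_{k+c}(W,W').
\]
\end{lemma}

\begin{proof}
Put $D'=\dim W'$. The summands of score $\ell$ have total dimension
\[
\sum_i\binom{D-D'}i\binom{D'}{\ell-i}=\binom D\ell,
\]
which proves the first assertion.

Since $W\subseteq Q$, we have $Q=W\oplus(Q\cap W')$, and hence
$\dim(Q\cap W')=D'-c$. Every nonzero component of $y$ therefore has $j\le D'-c$.
Multiplication by $w_1\wedge\cdots\wedge w_k$ preserves $j$ and increases $i$ by
$k$. Each nonzero component of the product thus has score at least $k+c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Take a matrix $B$ of rank at most $D$ over a field $\F$, as in the definition of
$\mr(\cH)$, and rescale its rows so that $B_{ee}=1$. Put $E=\F^D$. Factoring $B$
gives vectors $a_e\in E$ and linear functionals $b_e$ on $E$ such that
\begin{equation}\label{eq:biorthogonal}
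b_e(a_e)=1,
\qquad
b_e(a_f)=0\quad\text{whenever }e\cap f=\varnothing.
\end{equation}
For $X\subseteq[n]$, let $W_X=\spn\{a_e:e\in\cH[X]\}$, and fix any complement
$W_X'$ of $W_X$ in $E$. We apply Lemma~\ref{lem:switching} with
\[
V=\bigwedge E,
\qquad
V_X=S_r(W_X,W_X').
\]

We claim that $V^A=V$ whenever $\cH[A]$ contains a matching $e_1,\ldots,e_r$.
Write $a_i=a_{e_i}$ and $b_i=b_{e_i}$ for $i\in[r]$. By \eqref{eq:biorthogonal},
the matrix $(b_i(a_j))_{i,j\in[r]}$ is the identity. We may therefore extend
$a_1,\ldots,a_r$ to a basis of $E$ by adding a basis $a_{r+1},\ldots,a_D$ of
$\bigcap_{i\in[r]}\ker b_i$. The products $a_T=\bigwedge_{i\in T}a_i$, for
$T\subseteq[D]$, form a basis of $V$. It is enough to show that each of them lies
in $V^A$.

Fix $T$, and put
\[
J=T\cap[r],
\qquad
P=\bigcup_{i\in J}e_i,
\qquad
Q=\bigcap_{i\in[r]\setminus J}\ker b_i.
\]
The subspace $Q$ has codimension $r-|J|$ and contains $a_{r+1},\ldots,a_D$. Let
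$X$ be any set with $X\cap A=P$. If $i\in J$, then $e_i\subseteq X$, so
$a_i\in W_X$. If $i\in[r]\setminus J$, then $e_i$ is disjoint from $X$, so $b_i$
vanishes on $W_X$ by \eqref{eq:biorthogonal}. Thus $W_X\subseteq Q$. Since
$a_T=a_J\wedge a_{T\setminus J}$ and $a_{T\setminus J}\in\bigwedge Q$,
Lemma~\ref{lem:score} gives
\[
a_T\in S_{|J|+(r-|J|)}(W_X,W_X')=V_X.
\]
Hence $a_T\in V(A,P)$, and the claim follows.

Lemmas~\ref{lem:switching} and~\ref{lem:score} now yield
\[
2^D\,\bigl|\{A\subseteq[n]:\nu(\cH[A])\ge r\}\bigr|
\le2^n\sum_{j\ge r}\binom Dj,
\]
which is the required inequality.

Finally, let $\cF$ be $s$-saturated and put $D=\mr(\cF)$. By
Lemma~\ref{lem:reformulation},
\[
d(\cF)\le2^{-D}\sum_{j\ge s}\binom Dj.
\]
If $D=s$, the right side is $2^{-s}$. If $D\le(2-\eps)s$, then
$s-D/2\ge\eps s/2$, and Hoeffding's inequality \cite{Hoeffding1963} bounds it by
\[
\exp\left(-\frac{2(s-D/2)^2}{D}\right)\le e^{-\eps^2s/4}.\qedhere
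\]
\end{proof}

\section{Proof of the bound for balanced maps}\label{sec:balanced}

Put $s=\nu(\cH)$. We say that $X\subseteq[n]$ \emph{splits} a matching $\cM$ if
every edge of $\cM$ lies in $X$ or in $X^c$. The next lemma is where the exact
value of the matching number enters.

\begin{lemma}\label{lem:invariant}
Let $\varphi$ be balanced. If $X$ splits two maximum matchings $\cM$ and $\cM'$,
then $\varphi(\cM[X])=\varphi(\cM'[X])$.
\end{lemma}

\begin{proof}
Both $\cM[X]\cup\cM'[X^c]$ and $\cM'[X]\cup\cM[X^c]$ are matchings. Their sizes
sum to $2s$, and neither exceeds $s$, so both are maximum. Comparing the first
with $\cM'$ gives
\[
\varphi(\cM[X])+\varphi(\cM'[X^c])=\varphi(\cM'[X])+\varphi(\cM'[X^c]).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Let $V$ be a real vector space with one basis vector $\delta_\gamma$ for each of
the finitely many group elements $\gamma=\varphi(\cJ)$, $\cJ\subseteq\cH$. Define
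\[
V_X:=\spn\bigl\{\delta_{\varphi(\cM[X])}:
\cM\text{ is a maximum matching split by }X\bigr\}.
\]
By Lemma~\ref{lem:invariant}, $\dim V_X\le1$.

Suppose that $\cH[A]$ contains a maximum matching $\cM$. Given $\cJ\subseteq\cM$,
let $P$ be the union of the edges in $\cJ$. Every $X$ with $X\cap A=P$ splits
$\cM$ and has $\cM[X]=\cJ$. Hence $\delta_{\varphi(\cJ)}\in V(A,P)$, and so
$\dim V^A\ge L$. By Lemma~\ref{lem:switching}, there are at most $2^n/L$ such sets
$A$. This proves the first assertion.

For the second, recall the definition of the Lov\'asz number \cite{Lovasz1979} of
the intersection graph. It is the minimum of $\max_e\langle c,u_e\rangle^{-2}$
over all real unit vectors $c$ and $(u_e)_{e\in\cH}$ such that $u_e\perp u_f$
whenever $e\cap f=\varnothing$. Suppose that it equals $s$, and take an optimal
choice. For a maximum matching $\cM$, the vectors $(u_e)_{e\in\cM}$ are
orthonormal, so
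\[
1=\|c\|^2\ge\sum_{e\in\cM}\langle c,u_e\rangle^2\ge s\cdot\frac1s=1.
\]
Equality forces $c=\sum_{e\in\cM}\langle c,u_e\rangle u_e$. Thus
$\varphi(e)=\langle c,u_e\rangle u_e$ is balanced. Its values on a matching are
nonzero and pairwise orthogonal, so we may take $L=2^s$.
\end{proof}

\section{Proof of the barrier}\label{sec:barrier}

The five-cycle has eleven independent sets. Six of them have at most one vertex,
and deleting such a set leaves matching number two. The other five are the
nonadjacent pairs, and deleting such a pair leaves one edge and an isolated
vertex. Colour switching would thus have to produce
\[
6\cdot2^2+5\cdot2=34
\]
colourings of five vertices, although only $32$ exist. The following construction
converts this excess into semisaturated families.

\begin{lemma}\label{lem:construction}
Let $m\ge t\ge1$ and $k\ge0$ be integers. Put $s=2m+k-t$, and let $n\ge5m+k$. There
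is an $s$-semisaturated family $\cF$ with $\nu(\cF)=s+t$ and
\begin{equation}\label{eq:gain}
2^sd(\cF)=2^{-t}\left(\frac34\right)^m
\sum_{j=0}^t\binom mj\left(\frac56\right)^j.
\end{equation}
\end{lemma}

\begin{proof}
Place $m$ vertex-disjoint five-cycles in $[n]$, together with $k$ further
\emph{special} points. Let $\cH$ consist of the edges of the cycles and the $k$
special singletons. Let $\cG$ be the collection of all $X\subseteq[n]$ such that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=8mm]
\item $X$ contains no member of $\cH$, and
\item at most $t$ of the cycles contain two vertices of $X$.
\end{enumerate}
The collection $\cG$ contains $\varnothing$ and is closed under taking subsets.
Hence $\cF:=2^{[n]}\setminus\cG$ is an increasing family of nonempty sets, and it
contains $\cH$.

Let $X\in\cG$, and suppose that exactly $j$ cycles contain two vertices of $X$. By
(a), each of the other cycles contains at most one. The complement of $X$ then
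contains all special points, one edge in each of these $j$ cycles, and two
disjoint edges in every other cycle. Therefore
\[
\nu(\cF[X^c])\ge k+2m-j\ge s,
\]
and $\cF$ is $s$-semisaturated.

Every member of $\cF$ violates (a) or (b), so it contains a special point or two
vertices of one cycle. Among pairwise disjoint sets, at most $k$ contain a special
point, and at most two contain two vertices of any given cycle. Thus
$\nu(\cF)\le k+2m=s+t$, and $\cH$ attains this bound.

Finally, counting the members of $\cG$ according to $j$ gives
\[
d(\cF)=2^{-k}\,32^{-m}\sum_{j=0}^t\binom mj5^j6^{m-j}.
\]
Multiplication by $2^s=2^{k-t}4^m$ gives \eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
For (i), apply Lemma~\ref{lem:construction} with $m=4t$ and $k=s-7t$, so that
$5m+k=s+13t$. Keeping only the term $j=t$ in \eqref{eq:gain}, we obtain
\[
2^sd(\cF)\ge\left(\frac54\right)^t
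\binom{4t}t\left(\frac14\right)^t\left(\frac34\right)^{3t}
\ge\frac{(5/4)^t}{4t+1}.
\]
The last inequality holds because $t$ is the most likely of the $4t+1$ values of a
binomial variable with parameters $4t$ and $1/4$.

For (ii), take $m=18$, $t=6$ and $k=s-30$, so that $5m+k=s+60$. The seven terms of
the sum in \eqref{eq:gain} are at least
\[
1,\quad15,\quad106,\quad472,\quad1475,\quad3443,\quad6217,
\]
and these add up to $11729$. Since $(3/4)^{18}>0.0056$,
\[
2^sd(\cF)>\frac{0.0056\cdot11729}{64}>1.
\]

It remains to deduce the statements about \eqref{eq:natural}. If $\cF$ is
$s$-semisaturated and $\bA^c\notin\cF$, then $\nu(\cF[\bA])\ge s$ and
$\cF[\bA^c]=\varnothing$. The left side of \eqref{eq:natural}, with $\cH=\cF$, is
therefore at least $d(\cF)$. So (ii) refutes \eqref{eq:natural} for every
$s\ge30$. Taking $t=\lfloor s/7\rfloor$ in (i), and using
$2\,(4/5)^{1/7}=1.937\ldots<1.94$, gives $d(\cF)>1.94^{-s}$ for all large $s$.
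\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Theorems~\ref{thm:rank} and~\ref{thm:balanced} do not prove
Conjecture~\ref{conj:ek}, since their certificates need not exist. For example,
the sets of size at least two in $[5]$ form a $2$-saturated family. Any two
intersecting pairs have a common disjoint pair, so a balanced map is constant on
the pairs. Theorem~\ref{thm:balanced} then gives only $d\le1/3$, whereas the true
value is $6/32$.

Theorem~\ref{thm:barrier} rules out the base $2$ for semisaturated families, but it
leaves room for exponential decay with a smaller base.

\begin{conjecture}\label{conj:exponential}
There is a constant $\beta>1$ such that every $s$-semisaturated family satisfies
$d(\cF)\le\beta^{-s}$.
\end{conjecture}

Any such constant is less than $1.94$. For a semisaturated family we still have
$d(\cF)\le\Prob(\nu(\cF[\bA])\ge s)$, so Theorem~\ref{thm:rank} gives exponential
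decay whenever $\mr(\cF)\le(2-\eps)s$. In general,
Lemma~\ref{lem:semisaturated} is the best bound that we can prove.

\subsection{The multipartite relaxation}

Instead of relaxing the matching number, one may keep it exact and allow the
families to differ. Consider sequences $\cF_0,\ldots,\cF_s\subseteq2^{[n]}$, now
allowing the empty set, that are maximal subject to having no pairwise disjoint
representatives. Buci\'c, Letzter, Sudakov and Tran \cite{BucicEtAl2018} proved
that $\sum_id(\cF_i)\le1$. One might hope that the smallest of the numbers
$d(\cF_i)$ is always exponentially small. This is also false.

Choose $k$ with $s<2^k\le2s$, and take disjoint $k$-sets $Z_1,\ldots,Z_s$. For
$i\ge1$, let $\cF_i$ consist of the sets meeting $Z_i$, and let $\cF_0$ consist of
the sets containing some $Z_i$. These families have no pairwise disjoint
representatives. Extend them to a maximal sequence. If $X^c$ meets every block,
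then $X\notin\cF_0$. If $X^c$ contains $Z_i$ and meets every other block, then
$X\notin\cF_i$. Since $(1-2^{-k})^s\ge1/e$, we get
\[
d(\cF_i)\ge\frac1{2es}\qquad(0\le i\le s).
\]
A proof of Conjecture~\ref{conj:ek} must therefore use both the bound on the
matching number and the fact that all $s+1$ sets come from the same family.

\end{document}
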